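\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\DeclareMathOperator{\Rep}{rep}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cl}{cl}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Representation and abelianization growth through overgroups]{Representation and abelianization growth through overgroups of primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

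\begin{document}

\begin{abstract}
Jezernik recently proved that a finite $d$-generated group $G$ has at most $\exp((d-1)k\log k+O(dk))\cdot\ab_k(G)$ irreducible representations of degree at most $k$, where $\ab_k(G)$ is the largest order of an abelian quotient of a subgroup of index at most $k$.
Most of his argument is an enumeration of the finite primitive subgroups of $\PGL_m(\C)$.
We give a short proof of the same inequality in which these subgroups are never enumerated.
Each of them normalizes an irreducible direct product of simple groups, and it is enough to add up the orders of the normalizers of such products.
We need neither Jordan's theorem, nor the generalized Fitting subgroup, nor a bound on the number of generators of a linear group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Expanding sequences}

A finite group with a well connected Cayley graph can have neither large abelian sections near the top nor many small representations. To make this precise, let $\Rep_k(G)$ count the irreducible complex representations of $G$ of degree at most $k$, up to equivalence, and put
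\[
    \ab_k(G)=\max_{|G:H|\leq k}|H:H'| .
\]
Let $\mathcal C_{d,\epsilon}$ consist of the finite groups in which some generating $d$-tuple gives a Cayley graph of normalized spectral gap at least $\epsilon$. For $G\in\mathcal C_{d,\epsilon}$, Lubotzky and Weiss \cite[Th.~3.6]{LW93} proved that\footnote{An implied constant depends only on the parameters shown in its subscript.}
\begin{equation}\label{eq:LW}
    \ab_k(G)\leq\exp(O_\epsilon(dk)),
\end{equation}
and de la Harpe, Robertson and Valette \cite{HRV93} proved that $\Rep_k(G)\leq\exp(O_\epsilon(dk^2))$. Wigderson asked if the exponent in the latter bound can be made linear in $k$, see \cite{Pis17}.

\subsection{An inequality between the two growths}

Improving on work of Sabatini \cite{Sab23}, Jezernik came within a logarithm of this by comparing the two functions in an arbitrary finite group. We give a new proof of his theorem.

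\begin{theorem}[{Jezernik \cite[Th.~1.4]{Jez26}}]\label{thm:main}
If $G$ is a finite group generated by $d$ elements and $k\geq1$, then
\[
    \Rep_k(G)\leq\exp\left((d-1)k\log k+O(dk)\right)\cdot\ab_k(G).
\]
\end{theorem}

Powers of alternating groups show that the main term is best possible \cite[Ex.~2.11]{Jez26}. Substituting \eqref{eq:LW} gives the application to expanders.

\begin{corollary}[{\cite[Th.~1.3]{Jez26}}]
If $G\in\mathcal C_{d,\epsilon}$ and $k\geq1$, then
\[
    \Rep_k(G)\leq\exp\left((d-1)k\log k+O_\epsilon(dk)\right).
\]
\end{corollary}

Whether the logarithm is needed here appears to be open. Recent work on the relevant powers of simple groups can be found in \cite{LSh26}.

\subsection{Overgroups in place of images}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{Jez26}. It starts with a short reduction to primitive representations, which we keep. It then records a primitive representation through its exact image $Q\leq\PGL_m(\C)$. The order of $Q$ is bounded by the sharp Jordan theorem of Collins \cite{Col07,Col08}, and the possible groups $Q$ are enumerated by adapting a method of Jaikin-Zapirain and Pyber \cite{JZP11}. This enumeration is the long part of the proof.

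To count homomorphisms, however, one only needs a finite group that \emph{contains} the image. The following statement thus replaces both the bound on the order and the enumeration.

\begin{theorem}\label{thm:over}
There is an absolute constant $C\geq1$ with the following property. For every $m\geq1$ there is a family $\mathcal N_m$ of finite subgroups of $\PGL_m(\C)$ such that each finite primitive subgroup of $\PGL_m(\C)$ is conjugate into a member of $\mathcal N_m$, and
\[
    \sum_{N\in\mathcal N_m}|N|\leq C^m\,m! .
\]
\end{theorem}

The members of $\mathcal N_m$ are the normalizers of the irreducible direct products of simple groups. The key step, Lemma~\ref{lem:skeleton}, shows by a short induction that a primitive group $Q$ normalizes such a product. The product is allowed to lie outside $Q$, and this freedom is what makes it possible to have it irreducible. Once it is irreducible, its normalizer is controlled by its automorphism group, and crude estimates finish the proof.

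The tools are old. The tensor factorization along a normal subgroup is due to Clifford \cite{Cli37}. Its application to minimal normal subgroups is familiar from Aschbacher's theorem \cite{Asc84} and from the factorization of quasiprimitive characters by Ferguson and Turull \cite{FT85}. That only alternating groups can make a primitive complex linear group large was shown by Weisfeiler \cite{Wei12}. As in \cite{Jez26}, we use the classification of finite simple groups and the lower bounds for the degrees of their projective representations.

\subsection{Reader's guide}

Section~\ref{sec:count} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:over}. Section~\ref{sec:over} proves Theorem~\ref{thm:over} and ends with a comparison of the two arguments. The proof relies on no result of \cite{Jez26}.

\subsection{AI disclosure}

The argument and the text of this paper were produced by a language model.

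\section{Counting small representations}\label{sec:count}

This section follows \cite[Sec.~2]{Jez26}, with an overgroup in the role of the image.

\subsection{Primitive representations}

Vector spaces are complex, nonzero and of finite dimension, and $\pi\colon\GL(V)\to\PGL(V)$ is the projection. A finite subgroup of $\GL(V)$ is \emph{primitive} if it does not permute the summands of any decomposition $V=V_1\oplus\dots\oplus V_s$ with $s\geq2$. By Maschke's theorem, it is then irreducible. Neither property is affected by scalars, so both make sense for finite subgroups of $\PGL(V)$. A representation is primitive if its image is.

An irreducible representation that is not primitive is induced from the stabilizer of a summand. Repeating this, we see that every irreducible representation of a finite group is induced from a primitive representation of a subgroup.

\begin{lemma}\label{lem:homs}
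Let $H$ be a finite group generated by $r$ elements, and let $N\leq\PGL_m(\C)$ be finite. The irreducible representations $\sigma\colon H\to\GL_m(\C)$ with $\pi(\sigma(H))\leq N$ lie in at most $|N|^{r-1}|H:H'|$ equivalence classes.
\end{lemma}

\begin{proof}
There are at most $|N|^r$ possibilities for the homomorphism $\pi\circ\sigma$, and it determines $\sigma$ up to multiplication by a linear character of $H$. So there are at most $|N|^r|H:H'|$ maps $\sigma$. The group $N$ acts on the set of these maps by conjugation. The action is free by Schur's lemma, and each orbit consists of equivalent representations.
\end{proof}

\subsection{The count}

We use two standard facts about a $d$-generated group $G$.

\begin{itemize}
\item[(H)] \emph{Subgroup count.} There are at most $j(j!)^{d-1}$ subgroups of index $j$ in $G$ \cite[Cor.~1.1.2]{LS03}.
\item[(S)] \emph{Schreier's formula.} A subgroup of index $j$ in $G$ can be generated by $1+j(d-1)$ elements.
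\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:over}]
We may take $k$ to be an integer. A cyclic group has $\Rep_k(G)=|G|=\ab_k(G)$, so let $d\geq2$.

An irreducible representation of $G$ of degree at most $k$ is induced from a primitive representation of degree $m$ of a subgroup $H$ of index $j$, where $jm\leq k$. By Theorem~\ref{thm:over}, Lemma~\ref{lem:homs} and (S), the number of classes of primitive representations of $H$ of degree $m$ is at most
\[
    |H:H'|\sum_{N\in\mathcal N_m}|N|^{j(d-1)}\leq\ab_k(G)\cdot\left(C^m\,m!\right)^{j(d-1)} .
\]
Now $j!\,(m!)^j\leq k!$, because $\Sym(m)\wr\Sym(j)$ embeds in $\Sym(k)$. Summing over $H$ by (H), and then over the at most $k^2$ pairs $(j,m)$, we get
\[
    \frac{\Rep_k(G)}{\ab_k(G)}\leq\sum_{jm\leq k}j\left(C^{jm}\,j!\,(m!)^j\right)^{d-1}\leq k^3\left(C^k\,k!\right)^{d-1} .
\]
Since $k!\leq k^k$, this proves the theorem.
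\end{proof}

\section{Overgroups of primitive groups}\label{sec:over}

Call a finite subgroup of $\PGL(V)$ a \emph{skeleton} if it is irreducible and is a direct product of simple groups. Cyclic factors of prime order are allowed, and so is the empty product. We show that every primitive group normalizes a skeleton, then count the skeletons that are abelian or simple, and finally assemble the others from these.

For a finite $X\leq\PGL(V)$, we write $\widetilde X$ for its preimage in $\SL(V)$, a finite group that maps onto $X$. A Kronecker product $x\otimes y$ of invertible maps is scalar only when $x$ and $y$ are, so we may regard $\PGL(U)\times\PGL(W)$ as a subgroup of $\PGL(U\otimes W)$.

\subsection{Skeletons and their normalizers}

\begin{lemma}\label{lem:skeleton}
Every finite primitive subgroup $Q\leq\PGL(V)$ normalizes a skeleton.
\end{lemma}

\begin{proof}
We induct on $\dim V$. If $\dim V=1$, the trivial group is a skeleton. Otherwise $Q\neq1$. Choose a minimal normal subgroup $K$ of $Q$, and recall that it is a direct product of simple groups.

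The group $\widetilde Q$ permutes the isotypic components of $V$ under $\widetilde K$, so by primitivity there is just one. Thus $V=U\otimes W$, where $\widetilde K$ acts irreducibly on $U$ and trivially on $W$. Since $K\neq1$, we have $\dim U\geq2$.

By Burnside's theorem, $\widetilde K$ spans the algebra $\End(U)\otimes1$, which is therefore normalized by every $g\in\widetilde Q$. All automorphisms of $\End(U)$ are inner, so for some $x\in\GL(U)$ the element $(x\otimes1)^{-1}g$ centralizes this algebra, and hence has the form $1\otimes y$. This shows that
\[
    Q\leq\PGL(U)\times\PGL(W) .
\]
The projection $Q_2$ of $Q$ to $\PGL(W)$ is primitive, since a decomposition $\bigoplus_iW_i$ permuted by $Q_2$ gives a decomposition $\bigoplus_iU\otimes W_i$ permuted by $Q$. By induction, $Q_2$ normalizes a skeleton $M_2\leq\PGL(W)$. Then $M=K\times M_2$ is a direct product of simple groups normalized by $Q$. It is irreducible on $U\otimes W$, because $K$ is irreducible on $U$ and $M_2$ is irreducible on $W$.
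\end{proof}

\begin{example}
The skeleton need not lie in $Q$. In \cite[Ex.~3.3]{Jez26}, the Hessian group $Q=\F_3^2\rtimes\SL_2(\F_3)$ acts primitively on $\C^3\otimes\C^2$, faithfully on the first factor and through $\Alt(4)$ on the second. The proof above gives $M=\F_3^2\times\F_2^2$, and the Klein group $\F_2^2$ meets $Q$ trivially.
\end{example}

\begin{lemma}\label{lem:cent}
The centralizer in $\PGL_m(\C)$ of a finite irreducible subgroup $X$ has order at most $m^2$. In particular, the normalizer of $X$ has order at most $m^2\lvert\Aut(X)\rvert$, and $|X|\leq m^2$ if $X$ is abelian.
\end{lemma}

\begin{proof}
If $\pi(g)$ centralizes $X$, then $xgx^{-1}=\lambda_g(x)g$ for all $x\in\widetilde X$, where $\lambda_g$ is a linear character. If $\lambda_g=\lambda_{g'}$, then $g^{-1}g'$ commutes with $\widetilde X$, so $\pi(g)=\pi(g')$ by Schur's lemma. Hence lifts of distinct elements of the centralizer are eigenvectors of $\widetilde X$ in $\End(\C^m)$ with distinct characters, and so they are linearly independent.
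\end{proof}

\subsection{The basic skeletons}

A nontrivial skeleton is \emph{basic} if it is abelian or simple. To count these we use the classification of finite simple groups and the three facts below. We write $\cl(X)$ for the number of conjugacy classes of a finite group $X$, and $h(X)=|H^2(X,\C^\times)|$ for the order of its Schur multiplier.

\begin{itemize}
\item[(M)] \emph{Multipliers.} There is a central extension $\widehat X$ of $X$, with kernel of order $h(X)$, to which all complex projective representations of $X$ lift \cite[Th.~11.17]{Isa76}. Moreover $h(X)\leq|X|^{\log_2|X|}$. Indeed, the $p$-part of $h(X)$ divides $h(P)$ for a Sylow $p$-subgroup $P$ \cite[Ch.~V]{Hup67}, and Green \cite{Gre56} showed that $h(P)\leq p^{n(n-1)/2}$ when $|P|=p^n$.

\item[(A)] \emph{Alternating groups.} Let $n\geq9$. Then $\Aut(\Alt(n))=\Sym(n)$ and $h(\Alt(n))=2$, and $\Alt(n)$ embeds in $\PGL_a(\C)$ only if $n\leq a+1$. See \cite{Sch11} and \cite[Secs.~5.1, 5.3]{KL90}.

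\item[(L)] \emph{Groups of Lie type.} There is an absolute constant $\gamma>0$ such that a simple group of Lie type of untwisted rank $\ell$ over $\F_q$ embeds in $\PGL_a(\C)$ only if $a\geq q^{\gamma\ell}$. This is a weak form of the bounds of Landazuri and Seitz \cite{LS74}, see also \cite[Table~5.3.A]{KL90}.\footnote{Every bound in the table is at least a constant multiple of $q^{\ell/2}$. As $a\geq2$, the constant and the finitely many exceptions can be absorbed in $\gamma$.}
\end{itemize}

\begin{lemma}\label{lem:basic}
There is an absolute constant $C_0\geq1$ such that for all $a\geq2$,
\[
    \sum_X\lvert\Aut(X)\rvert\leq C_0^a\,a! ,
\]
where $X$ runs over the basic skeletons in $\PGL_a(\C)$ up to conjugacy.
\end{lemma}

\begin{proof}
By (M), an irreducible subgroup of $\PGL_a(\C)$ isomorphic to $X$ is the projective image of an irreducible representation of $\widehat X$. Equivalent representations have conjugate images, and there are $\cl(\widehat X)\leq h(X)\cl(X)$ equivalence classes. So the isomorphism type of $X$ contributes at most
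\[
    w(X)=h(X)\cl(X)\lvert\Aut(X)\rvert
\]
to the sum.

\emph{Large alternating groups.} Let $X\cong\Alt(n)$ with $n\geq9$. Then $\cl(X)\leq2^n$, as $n$ has at most $2^{n-1}$ partitions and each cycle type gives at most two classes. By (A), these groups contribute at most
\[
    \sum_{n\leq a+1}2^{n+1}\,n!\leq2^{a+3}(a+1)! .
\]

\emph{All other groups.} We claim that these fall into $a^{O(1)}$ isomorphism types, each with $\log|X|=O(\log^2a)$. An abelian skeleton is determined up to isomorphism by its order, which is at most $a^2$ by Lemma~\ref{lem:cent}. For a group of Lie type, (L) gives $q^\ell\leq a^{1/\gamma}$. This leaves $a^{O(1)}$ pairs $(q,\ell)$, with boundedly many groups for each, and $\log|X|=O(\ell^2\log q)=O(\log^2a)$. By the classification, only finitely many simple groups remain, so the claim holds.

Any finite group $X$ is generated by at most $\log_2|X|$ elements, and hence $\lvert\Aut(X)\rvert\leq|X|^{\log_2|X|}$. With (M), this gives $w(X)\leq|X|^{1+2\log_2|X|}$. By the claim, the total contribution of these groups is at most $\exp(O(\log^4a))\leq\exp(O(a))$.
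\end{proof}

\subsection{Adding up the normalizers}

\begin{proof}[Proof of Theorem~\ref{thm:over}]
Choose one skeleton from each conjugacy class of skeletons in $\PGL_m(\C)$, and let $\mathcal N_m$ consist of their normalizers. These are finite by Lemma~\ref{lem:cent}, and every finite primitive subgroup is conjugate into one of them by Lemma~\ref{lem:skeleton}. It remains to bound the sum of their orders, and we may assume $m\geq2$.

Let $M$ be a skeleton. Merge its cyclic factors into one, so that $M=X_1\times\dots\times X_t$ with all $X_i$ nontrivial, at most one of them abelian, and the rest nonabelian simple. The abelian factor is the centre of $M$ and the others are its nonabelian minimal normal subgroups. Hence automorphisms of $M$ permute the $X_i$, and
\begin{equation}\label{eq:aut}
    \lvert\Aut(M)\rvert\leq t!\prod_i\lvert\Aut(X_i)\rvert .
\end{equation}

For $i\neq j$, commutators between $\widetilde X_i$ and $\widetilde X_j$ are scalars, and they define a map $X_i\times X_j\to\C^\times$ that is multiplicative in each variable. One of $X_i,X_j$ is perfect, so this map is trivial. Therefore $\C^m$ is an irreducible representation of the direct product of the groups $\widetilde X_i$, and it factors as $V_1\otimes\dots\otimes V_t$ with $\widetilde X_i$ acting irreducibly on $V_i$ and trivially on the other factors. Thus $X_i$ is a basic skeleton in $\PGL(V_i)$, and the dimensions $a_i=\dim V_i$ are at least $2$ and have product $m$.

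Conjugating in each factor separately, we see that the class of $M$ is determined by the sequence $(a_1,\dots,a_t)$ and the classes of the $X_i$ in $\PGL_{a_i}(\C)$. So Lemma~\ref{lem:cent}, \eqref{eq:aut} and Lemma~\ref{lem:basic} give
\[
    \sum_{N\in\mathcal N_m}|N|\leq m^2\sum_{(a_1,\dots,a_t)}t!\prod_iC_0^{a_i}\,a_i! .
\]
Since all $a_i\geq2$, we have $\sum_ia_i\leq m$ and $2^t\leq m$. The first inequality shows that there are at most $2^m$ sequences and that the product is at most $C_0^m\,m!$. The second gives $t!\leq2^{2^t}\leq2^m$. As $m^2\leq4^m$, the theorem holds with $C=16C_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The same argument proves \cite[Th.~1.9]{Jez26}. Let $c\geq4$ and $d\geq2$, and suppose that $\Alt(c+1)$ is not a section of $G$. The simple factors of the skeleton built in Lemma~\ref{lem:skeleton} are composition factors of $Q$, so we may discard all skeletons with a factor $\Alt(n)$, $n>c$. This removes the factorial from Lemma~\ref{lem:basic}, and hence from Theorem~\ref{thm:over}, with constants that now depend on $c$. In place of (H), use that $G$ has at most $\exp(O_{c,d}(k))$ subgroups of index at most $k$ \cite[Th.~3.3, Cor.~3.4]{LS03}. The count in Section~\ref{sec:count} then gives $\Rep_k(G)\leq\exp(O_{c,d}(k))\cdot\ab_k(G)$.
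\end{remark}

\subsection{Comparison with the enumeration of primitive groups}

Several of the steps above have counterparts in \cite[Sec.~3]{Jez26}. There one finds the tensor factorization with its primitive second factor $Q_2$, a version of Lemma~\ref{lem:cent}, the passage to covering groups, and the bound on the order of a group of Lie type. The two proofs differ in three ways.

\emph{What is recorded.} At each level of its recursion, \cite{Jez26} fixes $Q_2$ exactly and then locates $Q$ inside a product of $Q_2$ with a normalizer. This needs the generation bound of Lucchini, Menegazzo and Morigi \cite{LMM01}, together with an estimate for the index of the generalized Fitting subgroup. We retain only a skeleton normalized by $Q_2$, and the step of locating $Q$ disappears.

\emph{Which normal subgroup is used.} Any minimal normal subgroup will do, since the induction supplies the rest of the skeleton. So we need no structure theory of components or of groups of symplectic type. The factorial is read off from $\Aut(\Alt(n))$, so Collins's theorems are not needed either.

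\emph{How finely the simple groups are counted.} We can afford a loss exponential in the degree. A single estimate, valid for all finite groups, then covers every basic skeleton except the large alternating groups. It replaces the representation counts of \cite{GLT12}, the class number bounds of \cite{FG12}, and the tables of multipliers and outer automorphism groups in Lie type.

The price is that we do not recover the bound $\exp(O(\log^4m))$ of \cite[Th.~1.7]{Jez26} for the number of classes of finite primitive subgroups of $\PGL_m(\C)$. That result has its own interest, but Theorem~\ref{thm:main} does not require it.

\end{document}
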